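\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Un}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{Semidefinite Representability of Mixed Unitary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
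\maketitle

\begin{abstract}
We prove that the mixed unitary channels on $\CC^d$ form a spectrahedral
shadow only for $d\leqslant2$. Already for qutrits, no semidefinite program
of any size describes them exactly. More precisely, no spectrahedral shadow
of mixed unitary channels contains all rotations of a spin $j\geqslant1$.
The proof constructs nonnegative Hermitian forms on the unitary group which
degenerate to the Choi--Lam quartic near the identity. The same dichotomy
follows for mixtures from any compact connected group acting irreducibly,
and for the fully entangled fraction. In contrast, we show that the convex
hull of $\SU(d)$ is a spectrahedral shadow for every $d$. Finally, we
determine all $d,s,t$ for which the convex hull of the matrices
$U^{\otimes s}\otimes\overline U^{\otimes t}$, $U\in\SU(d)$, is a
spectrahedral shadow.
\end{abstract}

\section*{Introduction}

A quantum channel is \emph{mixed unitary} if it conjugates its input by a
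randomly chosen unitary matrix. Identifying the map $\rho\mapsto U\rho U^*$
with its matrix, these channels form the compact convex set
\[
 K_d=\conv\{U\otimes\overline U\mid U\in\Un(d)\},
\]
a quantum analogue of the Birkhoff polytope. The first example is $K_2$,
which is affinely isomorphic to the set of real positive semidefinite
$4\times4$ matrices of trace one. An affine image of an affine section of a
positive semidefinite cone is called a \emph{spectrahedral shadow}. These
are the sets which semidefinite programs describe exactly. Is $K_d$ a
spectrahedral shadow for any $d\geqslant3$? This is a basic instance of the
question of Sanyal, Sottile and Sturmfels~\cite{SSS} about semidefinite
descriptions of convex hulls of group orbits. We refer
to~\cite{WatrousBook} for quantum channels and to~\cite{BTN} for
semidefinite programming.

Mixed unitary channels are the channels that can be undone after a
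measurement on the environment~\cite{GW}. For $d=2$ every unital channel is
mixed unitary, while this fails for $d\geqslant3$~\cite{LS}. Membership
criteria were developed in~\cite{AS}, and separating inequalities and
symmetric sections in~\cite{MW}. All unital channels near the completely
depolarizing channel belong to $K_d$~\cite{Watrous}. Deciding membership is
NP-hard when $d$ is part of the input~\cite{LW}. Hardness, however, does not
exclude an exact semidefinite description for each fixed $d$. Cut polytopes,
for example, have such descriptions.

Several related convex hulls are known to be spectrahedral shadows. The
convex hull of $\Un(d)$ is the operator norm ball. The convex hull of
$\SO(d)$ is defined by a linear matrix inequality~\cite{SPW}, as are the
convex hulls of orbits in polar representations~\cite{KS}. The first convex
semialgebraic sets which are not spectrahedral shadows were found by
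Scheiderer~\cite{Scheiderer}. Later examples include the separable states
outside the smallest dimensions~\cite{Fawzi} and the copositive matrices of
size at least five~\cite{BKT}. To our knowledge, the question for $K_d$ has
remained open. We answer it in every dimension:
\emph{The mixed unitary channels on $\CC^d$ form a spectrahedral shadow if
and only if $d\leqslant2$.}

We deduce this from a stronger statement. For a compact subgroup
$G\subseteq\Un(d)$, write $K(G)=\conv\{U\otimes\overline U\mid U\in G\}$.
Let $\pi\colon\SU(2)\to\Un(d)$ be a representation with an irreducible
constituent of dimension at least three. Theorem~\ref{t:sandwich} says that
no spectrahedral shadow $C$ satisfies
\[
 K(\pi(\SU(2)))\subseteq C\subseteq K_d.
\]
We first study unitary matrices close to the span of the identity and the
three generators of $\pi$. Unitarity forces certain linear coordinates of
such a matrix to be approximate products of other coordinates. A Hermitian
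form in the matrix entries can therefore imitate a quartic polynomial in
three variables. We choose a nonnegative quartic which is not a sum of
squares, and conclude with Scheiderer's local obstruction.

It follows that, for connected $G$ acting irreducibly, $K(G)$ is a
spectrahedral shadow exactly when $d\leqslant2$ (Theorem~\ref{t:main}).
The fully entangled fraction of two qutrits has no semidefinite formula
either (Corollary~\ref{c:fef}). On the positive side, we construct a
semidefinite representation of $\conv\SU(d)$ from the minors of a matrix
(Theorem~\ref{t:su}). Together with a theorem of Netzer on cubic
forms~\cite{Netzer}, these results decide semidefinite representability for
the moments of every bidegree on $\SU(d)$ (Theorem~\ref{t:moments}).

Our negative results concern exact descriptions. They do not give
quantitative bounds on the size of semidefinite approximations.

\section{Setup}

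\subsection{Function spaces and convex hulls}

Affine images and affine sections of spectrahedral shadows are again
spectrahedral shadows, and so are their polars~\cite{GN}. Allowing complex
Hermitian matrices in the definition does not change the class.

Let $Z$ be a compact space and $V$ a finite-dimensional space of continuous
real functions on $Z$, with $1\in V$. Write $K(Z,V)\subseteq V^*$ for the
convex hull of the point evaluations.

\begin{lemma}\label{l:reduce}
Suppose that $K(Z,V)$ is a spectrahedral shadow.
\begin{enumerate}
\item If $1\in V'\subseteq V$, then $K(Z,V')$ is a spectrahedral shadow.
\item If $Z'$ is the set of maximizers of some $f\in V$, then
$K(Z',V|_{Z'})$ is a spectrahedral shadow.
\end{enumerate}
\end{lemma}

\begin{proof}
The first set is a linear image of $K(Z,V)$. The second is affinely
isomorphic to its intersection with the supporting hyperplane defined by $f$.
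\end{proof}

For $d\geqslant2$ and $s,t\geqslant0$, define the \emph{moment body}
\[
 M_d^{s,t}:=\conv\{U^{\otimes s}\otimes\overline U^{\otimes t}
 \mid U\in\SU(d)\}.
\]
Since $U\otimes\overline U$ does not depend on the phase of $U$, we have
$M_d^{1,1}=K_d$. Let $V_d^{s,t}$ be the space of functions $c+\re P$ on
$\SU(d)$, where $c\in\R$ and $P$ is a complex polynomial, homogeneous of
degree $s$ in $U$ and of degree $t$ in $\overline U$. Then $M_d^{s,t}$ is
affinely isomorphic to $K(\SU(d),V_d^{s,t})$. Note that
$V_d^{s,t}=V_d^{t,s}$.

\subsection{Sums of squares and rescaling}

Identify $\SU(2)$ with the unit quaternions, and put
\[
 \gamma(x):=\exp(x_1\mathbf i+x_2\mathbf j+x_3\mathbf k)
 \qquad(x\in\R^3).
\]
The next lemma is a form of the factorization theorem in~\cite{GPT}. The
proposition following it is a version of the obstruction
in~\cite{Scheiderer}; an elementary treatment of that method is given
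in~\cite{Fawzi}. We prove both in the form needed here.

\begin{lemma}\label{l:factor}
Let $\iota\colon\SU(2)\to\R^N$ be a polynomial map, and let $C$ be a
spectrahedral shadow containing its image. There is a finite-dimensional
space $\mathcal U$ of real semialgebraic functions on $\SU(2)$ such that
$\ell\circ\iota$ is a sum of squares from $\mathcal U$, for every affine
function $\ell$ which is nonnegative on $C$.
\end{lemma}

\begin{proof}
Write $C=P(\mathcal S)$, where $P$ is affine and $\mathcal S$ consists of
the positive semidefinite matrices in an affine space
$\Lambda\subseteq\Sym_k(\R)$. The range of an element of maximal rank in
$\mathcal S$ contains the ranges of all other elements. Restricting to it,
we may assume that $\mathcal S$ contains a positive definite matrix. By
semialgebraic choice, there is a semialgebraic map
$A\colon\SU(2)\to\mathcal S$ with $P\circ A=\iota$.

If $\ell\geqslant0$ on $C$, strong semidefinite duality~\cite{BTN} provides
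$B\succeq0$ and $c\geqslant0$ such that $\ell(P(T))=\tr(BT)+c$ for all
$T\in\Lambda$. Hence
\[
 \ell(\iota(g))=\|B^{1/2}A(g)^{1/2}\|^2+c,
\]
with the Frobenius norm. Let $\mathcal U$ be spanned by $1$ and the entries
of $A(g)^{1/2}$.
\end{proof}

\begin{proposition}\label{p:rescale}
Let $\iota$ and $C$ be as in Lemma~\ref{l:factor}. For all small
$\varepsilon>0$, let $f_\varepsilon$ be a function on $\SU(2)$ each of whose
left translates has the form $\ell\circ\iota$, with $\ell$ affine and
nonnegative on $C$. If
\[
 p(x)=\lim_{\varepsilon\to0}\varepsilon^{-4}
 f_\varepsilon(\gamma(\varepsilon x))
\]
exists for all $x\in\R^3$, then $p$ is a sum of squares of polynomials.
\end{proposition}

\begin{proof}
A semialgebraic function is analytic on a dense open set~\cite{BCR}. Choose
$g_0\in\SU(2)$ near which all elements of $\mathcal U$ are analytic. The
functions $x\mapsto u(g_0\gamma(x))$, $u\in\mathcal U$, form a
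finite-dimensional space $\mathcal U_0$ of analytic functions on a ball
around $0$. Applying Lemma~\ref{l:factor} to
$g\mapsto f_\varepsilon(g_0^{-1}g)$ shows that $f_\varepsilon\circ\gamma$ is
a sum of squares from $\mathcal U_0$ on this ball.

Filter $\mathcal U_0$ by the order of vanishing at $0$. By analyticity, the
filtration ends with the zero space. A basis $u_1,\ldots,u_r$ adapted to it
has linearly independent lowest homogeneous parts $h_1,\ldots,h_r$. With
$n_i=\deg h_i$ we have
\[
 w_\varepsilon(x):=\bigl(\varepsilon^{-n_i}u_i(\varepsilon x)\bigr)_{i=1}^r
 \ \longrightarrow\ h(x):=(h_i(x))_{i=1}^r,
\]
and there are matrices $G_\varepsilon\succeq0$ such that
\[
 \varepsilon^{-4}f_\varepsilon(\gamma(\varepsilon x))
 =w_\varepsilon(x)^TG_\varepsilon w_\varepsilon(x)
\]
whenever $\varepsilon x$ lies in the ball.

Choose $r$ points at which the values of $h$ are linearly independent. Let
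$W_\varepsilon$ have the values of $w_\varepsilon$ at these points as its
columns. The positive semidefinite matrices
$W_\varepsilon^TG_\varepsilon W_\varepsilon$ have convergent diagonals, so
they stay bounded as $\varepsilon\to0$. Since $W_\varepsilon$ has an
invertible limit, $G_\varepsilon$ stays bounded too. Any limit point
$G\succeq0$ satisfies $p=h^TGh$.
\end{proof}

We will apply this to the quartic of Choi and Lam~\cite{CL},
\[
 Q(x,w):=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2-4wx_1x_2x_3+w^4.
\]

\begin{lemma}\label{l:choilam}
The form $Q$ is nonnegative. For every polynomial $p$ of degree at most four
and all sufficiently small $\delta\geqslant0$, the polynomial
$Q(x,1)+\delta p(x)$ is not a sum of squares.
\end{lemma}

\begin{proof}
Nonnegativity is the inequality between the arithmetic and geometric means.
Suppose that $Q(x,1)=\sum_jh_j^2$, so that $\deg h_j\leqslant2$. Comparing
coefficients of $x_i^4$ shows that no $h_j$ contains $x_i^2$. Comparing
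coefficients of $x_i^2$ then shows that none contains $x_i$. Thus all $h_j$
are even, which contradicts the presence of the term $x_1x_2x_3$. The claim
for small $\delta$ follows because the sums of squares of degree at most
four form a closed cone.
\end{proof}

\section{Moment bodies}

\subsection{The convex hull of the special unitary group}

We begin with first moments. Trace inequalities under a determinant
constraint were studied in~\cite{MT}. What we need is a proof of the
relevant inequality which only uses squares from one fixed space of
functions.

Let $m(U)$ be the column vector of all minors of a $d\times d$ matrix $U$,
including the empty minor $1$. It has $\binom{2d}{d}$ entries. Let $\Lambda$
be the real affine hull of the Hermitian matrices $m(U)m(U)^*$ with
$U\in\SU(d)$. The entries of $U$ occur among those of $m(U)m(U)^*$, so there
is a coordinate projection $P$ with $P(m(U)m(U)^*)=U$.

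\begin{theorem}\label{t:su}
For every $d$ we have
\[
 \conv\SU(d)=\{P(M)\mid M\in\Lambda,\ M\succeq0\}.
\]
In particular, $M_d^{1,0}$ is a spectrahedral shadow.
\end{theorem}

\begin{proof}
The right-hand side is convex and contains $\SU(d)$. Conversely, let
\[
 M=\sum_\nu c_\nu m(U_\nu)m(U_\nu)^*\succeq0,
\]
where $U_\nu\in\SU(d)$ and the real numbers $c_\nu$ sum to one. For a
function $f$ on $\SU(d)$ put $L(f)=\sum_\nu c_\nu f(U_\nu)$. Then
$P(M)=L(U)$, and $L(|h|^2)\geqslant0$ for every $h$ in the complex span
$\mathcal W$ of the minors. By separation, it suffices to find, for each
$A\in\Mat_d(\CC)$, some $U'\in\SU(d)$ with
\begin{equation}\label{e:round}
 L(\re\tr(AU))\leqslant\re\tr(AU').
\end{equation}

Take a singular value decomposition
$A=R_1\diag(\lambda_1,\ldots,\lambda_d)R_2$ and put $W=R_2UR_1$. Then
\[
 \tr(AU)=\sum_k\lambda_kW_{kk},\qquad \det W=e^{i\varphi},
\]
where $\varphi\in[-\pi,\pi]$ does not depend on $U$. All minors of $W$ lie
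in $\mathcal W$, by the Cauchy--Binet formula. Write $\Delta_k$ for the
leading principal minor of size $k$, with $\Delta_0=1$.

For $1\leqslant k\leqslant d$, consider the following functions with values
in $\bigwedge^k\CC^d$:
\begin{align*}
 v_1&=e_1\wedge\cdots\wedge e_k,\\
 v_2&=We_1\wedge\cdots\wedge We_{k-1}\wedge e_k,\\
 v_3&=We_1\wedge\cdots\wedge We_k.
\end{align*}
Their coordinates lie in $\mathcal W$. Hence the real $3\times3$ matrix with
entries $L(\re\langle v_i,v_j\rangle)$ is positive semidefinite. We have
$\|v_1\|=\|v_3\|=1$ and
\[
 \re\langle v_1,v_2\rangle=\re\Delta_{k-1},\qquad
 \re\langle v_1,v_3\rangle=\re\Delta_k,\qquad
 \re\langle v_2,v_3\rangle=\re W_{kk}.
\]
For the last identity, apply the unitary map $\bigwedge^kW^*$ to both
vectors. The nonzero coordinates of $v_2$ are, up to sign, coordinates of
the unit vector $We_1\wedge\cdots\wedge We_{k-1}$, namely those whose index
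set omits $k$. So $1-\|v_2\|^2$ is the sum of the squared moduli of the
other coordinates, and $L(\|v_2\|^2)\leqslant1$.

Raising the middle diagonal entry to $1$ therefore gives the Gram matrix of
three real unit vectors. Consequently the angles
\[
 \alpha_k:=\arccos L(\re\Delta_k),\qquad
 \theta_k:=\arccos L(\re W_{kk})
\]
are defined, and the spherical triangle inequality yields
$\alpha_k\leqslant\alpha_{k-1}+\theta_k$. Since $\alpha_0=0$ and
$\alpha_d=|\varphi|$, we obtain $\sum_k\theta_k\geqslant|\varphi|$.

Choose real numbers $\theta_k'$ with $|\theta_k'|\leqslant\theta_k$ and
$\sum_k\theta_k'=\varphi$. Then
\[
 U':=R_2^*\diag(e^{i\theta_1'},\ldots,e^{i\theta_d'})R_1^*
\]
lies in $\SU(d)$, and
\[
 \re\tr(AU')=\sum_k\lambda_k\cos\theta_k'
 \geqslant\sum_k\lambda_k\cos\theta_k=L(\re\tr(AU)).
\]
This is \eqref{e:round}.
\end{proof}

\subsection{The case \texorpdfstring{$d=2$}{d=2}}

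For qubits, the moment bodies are governed by forms on the three-sphere. In
degree three we use the following theorem of Netzer~\cite[Section~3.3]{Netzer}:
the real cubic forms on $\R^4$ of absolute value at most one on the unit
sphere form a spectrahedral shadow. The negative statement in even degrees
is contained in~\cite{Scheiderer}.

\begin{proposition}\label{p:qubit}
The set $M_2^{s,t}$ is a spectrahedral shadow if and only if
$s+t\leqslant3$.
\end{proposition}

\begin{proof}
Write a unit quaternion as $q=(u,z)\in\R\times\R^3$. The entries of the
corresponding matrix $U$ span all complex linear forms in $q$, and so do
those of $\overline U$. Thus $V_2^{s,t}$ is the span $V_n$ of the constants
and the real forms of degree $n=s+t$ on $S^3$. The moment body is affinely
isomorphic to $\conv\{q^{\otimes n}\mid q\in S^3\}$.

For $n=0,1,2$ this is a point, a ball, and the set of positive semidefinite
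matrices of trace one. For $n=3$ it is the polar of the set in Netzer's
theorem.

Multiplication by $\|q\|^2$ gives $V_n\subseteq V_{n+2}$. By
Lemma~\ref{l:reduce}, only $n=4$ and $n=5$ remain to be excluded. The spaces
$V_n$ are invariant under left translations. By
Proposition~\ref{p:rescale} and Lemma~\ref{l:choilam}, it is enough to find
nonnegative $f_\varepsilon\in V_n$ whose rescaled limit is $Q(x,1)$. At
$q=\gamma(\varepsilon x)$ we have $u=1+O(\varepsilon^2)$ and
$z=\varepsilon x+O(\varepsilon^3)$. For $n=4$ we can thus take
$f_\varepsilon=Q(z,\varepsilon u)$.

For $n=5$, put
\[
 T(u):=8-15u+10u^3-3u^5=(1-u)^3(3u^2+9u+8)
\]
and $f_\varepsilon=T(u)+uQ(z,\varepsilon u)\in V_5$, where
$0<\varepsilon\leqslant1$. Both summands are nonnegative for $u\geqslant0$.
For $u\leqslant0$ we have $T(u)\geqslant8$, because $T'=-15(1-u^2)^2$, while
$|uQ(z,\varepsilon u)|\leqslant8$. So $f_\varepsilon\geqslant0$ on $S^3$.
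At $\gamma(\varepsilon x)$ the first summand is $O(\varepsilon^6)$, and the
limit is again $Q(x,1)$.
\end{proof}

\section{The case of mixed unitary channels}

Affine functions on $K_d$ are only quadratic in the entries of $U$, and they
have to be nonnegative on the whole unitary group. We will use unitarity to
produce quartic behavior near the identity, and a positive semidefinite
Hermitian form to control the rest of the group.

Fix a continuous representation $\pi\colon\SU(2)\to\Un(d)$ with an
irreducible constituent of dimension $n\geqslant3$. Its derivative is a
linear map $X$ from $\R^3$ to the traceless skew-Hermitian matrices, with
\[
 \pi(\gamma(x))=\exp X(x),\qquad [X(x),X(y)]=2X(x\times y).
\]
The complex linear extension of $X$ to $\CC^3$ is injective, since
$\mathfrak{sl}_2(\CC)$ is simple. For a real unit vector $x$, the
eigenvalues of $X(x)$ on the chosen constituent are
\begin{equation}\label{e:weights}
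 i(n-1),\ i(n-3),\ \ldots,\ -i(n-1).
\end{equation}
Equip $\Mat_d(\CC)$ with the trace inner product, put
\[
 E:=\CC I\oplus X(\CC^3),
\]
and let $\Pi$ be the orthogonal projection onto $E^\perp$. Both $E$ and
$E^\perp$ are closed under taking adjoints.

\subsection{Unitary matrices near the span of the generators}

\begin{lemma}\label{l:spin}
The following statements hold.
\begin{enumerate}
\item For $x\in\R^3$, the matrix $X(x)^2$ is orthogonal to $X(\CC^3)$, and
$\|\Pi(X(x)^2)\|=\kappa\|x\|^2$ with a constant $\kappa>0$.
\item There are complex linear forms $b_1,b_2,b_3$ on $\Mat_d(\CC)$ which
vanish on $E$, are real on Hermitian matrices, and satisfy
\[
 b_i(X(x)^2)=2x_jx_k\qquad(x\in\R^3,\ \{i,j,k\}=\{1,2,3\}).
\]
\item Every unitary matrix in $E$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the real linear map from $\Sym_3(\R)$ to the Hermitian matrices
with $Y(xx^T)=X(x)^2$. It is equivariant for the action of $\SU(2)$ by
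rotations on the source and by conjugation on the target. The subspace
$\Sym_3^0$ of traceless matrices is a real irreducible representation of
dimension five. The matrices $I$ and $Y(I_3)$ are invariant, and $X(\CC^3)$
is a sum of two real irreducible representations of dimension three. By
Schur's lemma, $Y(\Sym_3^0)$ is orthogonal to $E$ and to $Y(I_3)$, and
$Y(I_3)$ is orthogonal to $X(\CC^3)$.

Suppose that $Y$ vanishes on $\Sym_3^0$. Then $X(e_3)^2=Y(I_3)/3$ commutes
with $\pi$, so it is scalar on the chosen constituent. This contradicts
\eqref{e:weights}, since $(n-1)^2\ne(n-3)^2$. Hence $Y$ is injective on
$\Sym_3^0$, and $\Pi(X(x)^2)\ne0$ for $x\ne0$. Invariance under rotations
now gives the first statement.

To define $b_i$ on a Hermitian matrix, project it orthogonally onto
$Y(\Sym_3^0)$, take the preimage in $\Sym_3^0$, and take twice its $(j,k)$
entry. The complex linear extension has the properties in the second
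statement.

Finally, let $\tau I+X(a)$ be unitary. Then $X(a)$ commutes with its adjoint
$-X(\bar a)$, so $a\times\bar a=0$. Thus $a=cx$ with $c\in\CC$ and a real
unit vector $x$. If $c\ne0$, then \eqref{e:weights} gives three distinct
collinear eigenvalues on the unit circle, which is impossible.
\end{proof}

Every $U\in\Mat_d(\CC)$ has a unique orthogonal decomposition
\begin{equation}\label{e:decomp}
 U=\tau I+X(a)+S,\qquad \tau\in\CC,\quad a\in\CC^3,\quad S=\Pi(U).
\end{equation}
The next lemma is the main estimate. It says that, for unitary matrices
close to $E$, the forms $b_i$ approximately compute products of coordinates
of $a$.

\begin{lemma}\label{l:estimate}
Let $U$ range over the unitary matrices with $\tau\geqslant0$ in
\eqref{e:decomp}. Write $a=x+iy$ with $x,y\in\R^3$, and put $\sigma=\|S\|$.
Uniformly as $\sigma\to0$, we have
\[
 \|x\|^2=O(\sigma),\qquad \|y\|=O(\sigma),\qquad
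 \re b_i(U)=x_jx_k+o(\sigma),
\]
where $\{i,j,k\}=\{1,2,3\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:spin}, the identity is the only such matrix with $\sigma=0$.
Compactness gives $U\to I$ as $\sigma\to0$, so $\tau\to1$ and $a\to0$. Put
\[
 R:=iX(y)+S,\qquad H:=\tfrac12(S+S^*)\in E^\perp.
\]
Then $U=\tau I+X(x)+R$ and $R+R^*=2iX(y)+2H$. Expanding $U^*U=I$ yields
\begin{equation}\label{e:unitary}
 (\tau^2-1)I+2\tau\bigl(iX(y)+H\bigr)-X(x)^2=X(x)R-R^*X(x)-R^*R.
\end{equation}
The right-hand side is $o(\|R\|)$.

Project \eqref{e:unitary} onto $X(\CC^3)$. Only the term $2\tau iX(y)$
survives on the left, so $\|X(y)\|=o(\|R\|)$. Since
$\|R\|^2=\|X(y)\|^2+\sigma^2$, both $\|R\|$ and $\|y\|$ are $O(\sigma)$.
Applying $\Pi$ to \eqref{e:unitary}, and using $\|H\|\leqslant\sigma$, we
now get
\[
 \Pi(X(x)^2)=2H+o(\sigma).
\]
Taking norms shows that $\kappa\|x\|^2=O(\sigma)$. Applying $b_i$ gives the
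last assertion, because $b_i\circ\Pi=b_i$ and $b_i(H)=\re b_i(U)$.
\end{proof}

\subsection{Nonnegative forms on the unitary group}

For $\delta,\varepsilon>0$, define, in the notation of \eqref{e:decomp},
\[
 F_{\delta,\varepsilon}(U):=\sum_{i=1}^3|b_i(U)|^2
 -4\varepsilon\re\bigl(\bar a_1b_1(U)\bigr)+\varepsilon^4
 +\delta\bigl(\|S\|^2+\varepsilon^4\bigr).
\]
This is a constant plus a Hermitian form in $U$, and hence an affine
function of $U\otimes\overline U$.

\begin{proposition}\label{p:witness}
Fix $\delta>0$. For all sufficiently small $\varepsilon>0$, the function
$F_{\delta,\varepsilon}$ is nonnegative on $\Un(d)$. Moreover, for every
$x\in\R^3$,
\begin{equation}\label{e:limit}
 \lim_{\varepsilon\to0}\varepsilon^{-4}
 F_{\delta,\varepsilon}\bigl(\pi(\gamma(\varepsilon x))\bigr)
 =Q(x,1)+\delta\Bigl(\frac{\kappa^2}{4}\|x\|^4+1\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
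Multiplying $U$ by a phase does not change $F_{\delta,\varepsilon}(U)$, so
we may assume $\tau\geqslant0$. We have $b_i(U)=b_i(S)=O(\sigma)$.
Lemma~\ref{l:estimate} therefore gives
\begin{align*}
 |b_i(U)|^2&\geqslant(\re b_i(U))^2=x_j^2x_k^2+o(\sigma^2),\\
 \re\bigl(\bar a_1b_1(U)\bigr)
 &=x_1\re b_1(U)+y_1\im b_1(U)=x_1x_2x_3+o(\sigma^{3/2}).
\end{align*}
These errors do not involve $\varepsilon$. Since
$\varepsilon\sigma^{3/2}\leqslant\frac14\varepsilon^4+\frac34\sigma^2$, it
follows that
\[
 F_{\delta,\varepsilon}(U)\geqslant Q(x,\varepsilon)
 +\bigl(\delta-o(1)\bigr)(\sigma^2+\varepsilon^4)
\]
as $\sigma\to0$, uniformly in $\varepsilon>0$. As $Q\geqslant0$, there is
$\eta>0$ such that $F_{\delta,\varepsilon}(U)\geqslant0$ for all
$\varepsilon>0$ whenever $\sigma\leqslant\eta$.

Let $c$ be the maximum of $4|a_1b_1(U)|$ on $\Un(d)$. For
$\sigma\geqslant\eta$ we have
\[
 F_{\delta,\varepsilon}(U)\geqslant\delta\eta^2-c\varepsilon,
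\]
which is positive for small $\varepsilon$. This proves the first assertion.

For the second, fix $x\in\R^3$ and expand
\[
 U=\pi(\gamma(\varepsilon x))
 =I+\varepsilon X(x)+\tfrac12\varepsilon^2X(x)^2+O(\varepsilon^3).
\]
By Lemma~\ref{l:spin},
\[
 a=\varepsilon x+O(\varepsilon^3),\qquad
 b_i(U)=\varepsilon^2x_jx_k+O(\varepsilon^3),\qquad
 \|S\|=\tfrac12\kappa\varepsilon^2\|x\|^2+O(\varepsilon^3).
\]
Substitution gives \eqref{e:limit}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{t:sandwich}
Let $\pi\colon\SU(2)\to\Un(d)$ be a continuous representation with an
irreducible constituent of dimension at least three. There is no
spectrahedral shadow $C$ with
\[
 K(\pi(\SU(2)))\subseteq C\subseteq K_d.
\]
\end{theorem}

\begin{proof}
Suppose that $C$ is such a set. It contains the image of the polynomial map
$\iota(g)=\pi(g)\otimes\overline{\pi(g)}$. By Lemma~\ref{l:choilam}, we can
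choose $\delta>0$ so that the right-hand side of \eqref{e:limit} is not a
sum of squares. Put $f_\varepsilon=F_{\delta,\varepsilon}\circ\pi$.

For $h\in\SU(2)$, the function $U\mapsto F_{\delta,\varepsilon}(\pi(h)U)$ is
affine in $U\otimes\overline U$. By Proposition~\ref{p:witness}, for small
$\varepsilon$ all these affine functions are nonnegative on $K_d$, hence on
$C$. Their restrictions to the image of $\iota$ are the left translates of
$f_\varepsilon$. Proposition~\ref{p:rescale} now says that the right-hand
side of \eqref{e:limit} is a sum of squares, a contradiction.
\end{proof}

\begin{theorem}\label{t:main}
The set $K_d$ of mixed unitary channels is a spectrahedral shadow if and
only if $d\leqslant2$. The same holds for $K(G)$, for every compact
connected subgroup $G\subseteq\Un(d)$ acting irreducibly on $\CC^d$.
\end{theorem}

\begin{proof}
The set $K_1$ is a point, and $K_2=M_2^{1,1}$ is covered by
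Proposition~\ref{p:qubit}. For $d\geqslant3$, apply
Theorem~\ref{t:sandwich} to the irreducible representation of dimension $d$.

Now let $G$ be as stated. Its center acts by scalars, so its semisimple
commutator subgroup $G'$ acts irreducibly. For $d=2$ this forces
$G'=\SU(2)$, and $K(G)=K_2$. Let $d\geqslant3$, and let $\mu\ne0$ be the
highest weight of $\CC^d$ for $G'$. There is a homomorphism
$\pi\colon\SU(2)\to G'$, the principal one, whose restriction to the
diagonal circle is the sum of the positive coroots~\cite{Kostant}. Thus
$\pi$ has the weight
\[
 w=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle\geqslant1,
\]
and hence an irreducible constituent of dimension at least $w+1$.

Suppose that $w=1$. Then $\mu$ takes the value $1$ on one simple coroot and
vanishes on all other positive coroots. The sum of two adjacent simple
coroots is a coroot, so the corresponding node of the Dynkin diagram is
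isolated. Then $\CC^d$ is the standard representation of a factor $\SU(2)$,
contrary to $d\geqslant3$. Hence $w\geqslant2$, and
Theorem~\ref{t:sandwich} applies with $C=K(G)$.
\end{proof}

\begin{example}
Theorem~\ref{t:main} excludes a semidefinite description for mixtures of
rotations from $\SO(d)$ with $d\geqslant3$, of unitary symplectic matrices
of size at least four, and of local unitaries $U_1\otimes\cdots\otimes U_k$
on $k\geqslant2$ qubits.
\end{example}

The \emph{fully entangled fraction} of a state $\rho$ on
$\CC^d\otimes\CC^d$ is
\[
 \mathcal F(\rho):=\max_{U\in\Un(d)}\psi_U^*\rho\,\psi_U,\qquad
 \psi_U:=\frac1{\sqrt d}\sum_jUe_j\otimes e_j.
\]
It governs the fidelity of teleportation~\cite{HHH}, and for two qubits it
is the largest eigenvalue of a matrix depending linearly on
$\rho$~\cite{BDSW}. No formula of this kind exists for larger systems.

\begin{corollary}\label{c:fef}
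For $d\geqslant3$, the set of pairs $(\rho,r)$, with $\rho$ a state and
$\mathcal F(\rho)\leqslant r$, is not a spectrahedral shadow.
\end{corollary}

\begin{proof}
Rearranging and scaling entries identifies $K_d$ with
$K=\conv\{\psi_U\psi_U^*\mid U\in\Un(d)\}$. The Haar average $\rho_0=I/d^2$
lies in the relative interior of $K$. Let $D$ be the real span of
$K-\rho_0$, and let $K^\circ\subseteq D$ be the polar of $K-\rho_0$. It is
compact. Every $H\in D$ is traceless, and if $\rho_0+H$ is a state, then
\[
 \mathcal F(\rho_0+H)=d^{-2}+\max_{T\in K-\rho_0}\tr(HT).
\]
For small $\eta>0$, all elements of $\rho_0+\eta K^\circ$ are states. They
form the section of the set in question defined by $\rho\in\rho_0+D$ and
$r=d^{-2}+\eta$. If that set were a spectrahedral shadow, then so would be
$K^\circ$ and its polar $K-\rho_0$, contradicting Theorem~\ref{t:main}.
\end{proof}

\subsection{Moments of arbitrary degree}

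The remaining moment bodies reduce to the cases already treated, by passing
to faces and projections.

\begin{theorem}\label{t:moments}
Let $d\geqslant2$. The set $M_d^{s,t}$ is a spectrahedral shadow if and only
if
\[
 s+t\leqslant1,\qquad\text{or}\qquad d=2\ \text{ and }\ s+t\leqslant3.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:su} and Proposition~\ref{p:qubit}, it remains to exclude
the cases with $d\geqslant3$ and $s+t\geqslant2$. We use
Lemma~\ref{l:reduce} throughout.

First let $d=3$. The body $M_3^{1,1}=K_3$ is excluded by
Theorem~\ref{t:main}. The function $\re\tr(U^TU)\in V_3^{2,0}$ attains its
maximum $3$ exactly when $U^TU=I$, that is, on $\SO(3)$. There, $V_3^{2,0}$
is spanned by $1$ and the products of two matrix entries. It also contains
the entries themselves, since these equal their cofactors. Under the double
cover $S^3\to\SO(3)$, the entries and $1$ span the quadratic forms on
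$\R^4$. So $V_3^{2,0}$ pulls back to the space of quartic forms, and
$M_3^{2,0}$ has an exposed face affinely isomorphic to $M_2^{4,0}$. By
Proposition~\ref{p:qubit}, it is not a spectrahedral shadow.

On $\SU(3)$, every entry of $\overline U$ is a cofactor of $U$. Therefore
$V_3^{s-2,t+1}\subseteq V_3^{s,t}$ for $s\geqslant2$, and symmetrically for
$t\geqslant2$. By induction on $s+t$, every $V_3^{s,t}$ with
$s+t\geqslant2$ contains $V_3^{1,1}$ or $V_3^{2,0}$. This settles $d=3$.

Now let $d\geqslant4$, and assume $s\geqslant t$. The function
\[
 \sum_{j=4}^d\re\bigl(U_{44}^{\,s-1}\,\overline U_{44}^{\,t}\,U_{jj}\bigr)
 \in V_d^{s,t}
\]
has maximum $d-3$. Its maximizers are the matrices in $\SU(d)$ of the form
\[
 U=\zeta\,(W\oplus I_{d-3}),\qquad
 W\in\Un(3),\quad|\zeta|=1,\quad\zeta^{s-t}=1.
\]
The set $Z$ of matrices $W$ which occur contains $\SU(3)$. Every monomial of
degree at most $s$ in $W$ and at most $t$ in $\overline W$ is the
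restriction of a monomial of bidegree $(s,t)$ in $U$: supply the missing
degrees by powers of $U_{44}$ and $\overline U_{44}$.

If $t\geqslant1$, the corresponding face of $M_d^{s,t}$ thus projects onto
$\conv\{W\otimes\overline W\mid W\in Z\}=K_3$. If $(s,t)=(2,0)$, then
$\zeta=\pm1$ and $Z\subseteq\pm\SU(3)$, so the face projects onto
$M_3^{2,0}$. If $t=0$ and $s\geqslant3$, the function $\re\det W$ is affine
on the face. Maximizing it restricts $W$ to $\SU(3)$, and the resulting
smaller face projects onto $M_3^{2,0}$. In each case $M_d^{s,t}$ is not a
spectrahedral shadow.
\end{proof}

\section{Conclusion}

Exact semidefinite descriptions of mixed unitary channels exist only for
qubits. In particular, for $d\geqslant3$ no semidefinite hierarchy of outer
approximations reaches $K_d$ at a finite level. By
Theorem~\ref{t:sandwich}, every semidefinite inner approximation even misses
some spin rotations. It is natural to ask for a quantitative version: how
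large must a semidefinite program be to approximate $K_3$ within a given
error? Our limiting argument gives no rate.

The results also leave part of the question for compact matrix groups
unanswered. Theorem~\ref{t:sandwich} does not apply to tori, or to other
groups whose irreducible constituents all have dimension at most two.
Theorem~\ref{t:su} treats the defining representation of $\SU(d)$, but not
the convex hulls of other groups, such as $G_2\subseteq\SO(7)$. A
classification for all irreducible representations of compact simple groups
would need further constructions of nonnegative matrix coefficients.

\end{document}
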